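\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dra}{\dashrightarrow}

\begin{document}

\title{On non-Galois rational covers of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Abelian surfaces, rational maps, twisted sheaves}

\begin{abstract}
A dominant rational map onto a K3 surface $X$ determines one class in the N\'eron--Severi group of $X$ for each of its base points. We prove a sharp inequality for these classes. It holds in every degree, with no assumption on the monodromy or on the singularities of the branch curve. One consequence is that every rational map of degree $d>1$ between K3 surfaces is resolved by fewer than $12(d-1)$ blow ups.

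We then obtain lattice theoretic obstructions to the existence of covers which need not be Galois. For example, suppose that a K3 surface is rationally covered in odd degree $d>1$ by a K3 surface, with simple ramification over immersed curves whose degrees with respect to some line bundle are odd. Then its Picard number is at least 10. The proofs use twisted vector bundles whose stability is forced by their Brauer class.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface $X$ is rationally covered by a surface $Y$ if there is a dominant rational map $f:Y\dra X$. When $Y$ is a K3 or an Abelian surface and $f$ is Galois, the cover leaves a very rigid trace in the N\'eron--Severi group of $X$. The model case is degree 2: by the work of Nikulin, \cite{N1}, \cite{N2}, the branch locus consists of 8 or 16 disjoint smooth rational curves whose sum is divisible by 2. Garbagnati, \cite{G}, proved that the primitive embedding of a suitable lattice characterizes the K3 quotients of Abelian surfaces by finite groups, and of K3 surfaces by finite Abelian groups.

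Much less is known if $f$ is not Galois. The degree is then unbounded, as multiplication along the fibers of an elliptic fibration shows. The branch curves are still rational, but they can be singular, and the lattice they span need not be negative definite. What survives from the Galois case is a list of classes $b_1,\ldots,b_N\in NS(X)$, the images of the exceptional divisors of the $N$ blow ups which resolve $f$. This suggests two questions.

\medskip
{\bf Question 1)} Which restrictions does the degree of $f$ impose on the number $N$ and on the classes $b_i$?

\medskip
{\bf Question 2)} Which configurations of rational curves are the branch locus of a rational cover by a K3 or an Abelian surface? In particular, can a K3 surface of Picard number one have such a cover of degree $d>1$?

\medskip
Our main results are the following. We write $\{t\}$ for the fractional part of a real number $t$, and we put $\epsilon=1$ if $Y$ is a K3 surface and $\epsilon=0$ otherwise.
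\begin{itemize}
\item For every rational cover of degree $d$, and every homomorphism $\theta:NS(X)\to\R$,
$$\sum_{i=1}^N\{\theta(b_i)\}\bigl(1-\{\theta(b_i)\}\bigr)\leq 2(d-\epsilon)$$
(Theorem \ref{thm: main}). Equality occurs for the double covers of Nikulin and for non-Galois covers of arbitrarily large degree.
\item If $d>1$, then $N<12(d-\epsilon)$ (Theorem \ref{thm: blow ups}).
\item Let $Y$ be a K3 surface and $d>1$. Assume that either $d$ is odd and $\rho(X)\leq 9$, or $d\equiv 2\bmod 4$ and $\rho(X)\leq 7$. If $f$ is simply ramified over immersed curves, then there is a relation $\sum m_ib_i=0$ with $\sum m_i$ odd. Moreover, every line bundle has even degree on at least a quarter of the $b_i$ (Theorem \ref{thm: simple covers}, which also treats Abelian surfaces).
\end{itemize}

The closest earlier work on Question 1 is by Dedieu, \cite{D}, who studied the classes $b_i$ for a self-map of a general K3 surface. He obtained congruences and, when there are no infinitely near base points, a Chern class inequality which bounds $d$ from above in terms of the $b_i$. Our inequality goes in the opposite direction, and it allows an arbitrary source and arbitrary base points. Restrictions of another kind, on the transcendental lattices of $X$ and $Y$, are studied in \cite{BSV}.

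Concerning Question 2, the non-existence of self-maps of degree $d>1$ of a very general K3 surface is the statement of Chen's preprint \cite{C2}, and a similar statement for covers appears in \cite{KK}. The question on self-maps is nevertheless listed as open in \cite[Problem 8]{R}. We use neither \cite{C2} nor \cite{KK}, and our results apply to each K3 surface in the stated range of Picard numbers, with no genericity assumption. We stress that our answer to Question 2 is partial. In Picard number one it leaves open the degrees divisible by 4, the covers with higher ramification or with non-immersed branch curves, and the branch curves whose classes have different 2-adic valuations.

The idea of the proof is the following. We pull back a vector bundle from $X$ and extend it across the base points of $f$. The pull back multiplies the discriminant by $d$, and each base point then lowers it by a definite amount. If the resulting bundle on $Y$ is stable, the inequalities of Bogomolov and Mukai limit the total loss. In general there is no reason for stability to be preserved. It is preserved, however, for a twisted bundle of rank $r$ whose Brauer class still has order $r$ on $Y$. The automatic stability of such bundles is well known in the theory of orders and of twisted sheaves, see \cite{AdJ}, \cite{HoS}, \cite{Y}. The bundles of small discriminant that we need on $X$ are provided by a theorem of Yoshioka.

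Section \ref{sec: preliminaries} collects known material. In Section \ref{sec: fundamental} we prove Proposition \ref{prop: fundamental}, from which all our results follow. Section \ref{sec: arbitrary} is devoted to Question 1 and Section \ref{sec: K3 or Abelian} to Question 2.

\medskip
{\bf Notation}:\\
$\bullet$ Surfaces are smooth, connected and projective over $\C$.\\
$\bullet$ $X$ is always a K3 surface and $f:Y\dra X$ is a dominant rational map of degree $d$.\\
$\bullet$ $\psi(t):=\{t\}(1-\{t\})$. This function is continuous and has period 1.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Lattices}\label{subsec: lattices}
The transcendental lattice $T(S)$ of a surface $S$ is the orthogonal complement of $NS(S)$ in $H^2(S,\Z)$ modulo torsion. The lattice $H^2(X,\Z)$ is even and unimodular, and $NS(X)$ is primitive in it. This has two consequences.
\begin{enumerate}
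\item Every homomorphism $NS(X)\to\Z$ is the intersection with a class in $H^2(X,\Z)$.
\item The discriminant groups of $NS(X)$ and $T(X)$ are isomorphic. Hence the radical of the bilinear form on $T(X)/2T(X)$ has dimension at most $\rho(X)$.
\end{enumerate}
We denote by $U$ the hyperbolic plane.

\subsection{Rational covers}\label{subsec: covers}
Let $H$ be a very ample divisor on $X$. We blow up successively the base points of the moving part of $f^*|H|$, including the infinitely near ones. This gives
$$\pi:Z=Y_N\to Y_{N-1}\to\cdots\to Y_0=Y$$
such that $g:=f\circ\pi$ is a morphism. It is the minimal resolution of $f$, and it does not depend on $H$.

\begin{definition}
Let $E_i\subset Y_i$ be the exceptional curve of the $i$-th blow up, and let $e_i$ be its total transform in $Z$. The \emph{exceptional classes} of $f$ are the classes $b_i:=g_*e_i\in NS(X)$, $i=1,\ldots,N$, listed with repetitions.
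\end{definition}

The number $H\cdot b_i=g^*H\cdot e_i$ is the multiplicity of the linear system at the $i$-th base point. So it is positive.

We identify $T(Y)$ with $T(Z)$. Then $g$ induces adjoint morphisms of Hodge structures $f^*:T(X)\to T(Y)$ and $f_*:T(Y)\to T(X)$, and $f_*f^*=d$. If $Y$ is a K3 surface, the Hodge structure $T(Y)\otimes\Q$ is irreducible. In this case $f^*$ and $f_*$ are isomorphisms over $\Q$, so $\rho(Y)=\rho(X)$ and $f^*f_*=d$.

\subsection{Twisted vector bundles}\label{subsec: twisted}
We refer to \cite{HS1} and \cite{Y} for twisted sheaves. The Brauer group $\Br(S)$ of a surface is a birational invariant, and it injects into $\Br(\C(S))$.

Let $V$ be an $\alpha$-twisted vector bundle of rank $r$, with $\alpha\in\Br(S)$. Then $\End(V)$ is an Azumaya algebra, and in particular an ordinary vector bundle. The \emph{discriminant} of $V$ is
$$\Delta(V):=c_2(\End(V)).$$
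For an untwisted bundle it equals $2rc_2-(r-1)c_1^2$.

The projective bundle of $V$ has a class $w(V)\in H^2(S,\Z/r\Z)$, defined by the extension $1\to\mu_r\to SL_r\to PGL_r\to 1$. We normalize it so that $w(V)=c_1\bmod r$ whenever this projective bundle comes from a topological vector bundle with first Chern class $c_1$. Both $\Delta$ and $w$ commute with pull back, and both are unchanged if $V$ is tensored by a line bundle. Up to sign, $\alpha$ is the image of $w(V)$ in the exact Kummer sequence
\begin{equation}\label{eq: Kummer}
\operatorname{Pic}(S)\to H^2(S,\Z/r\Z)\to\Br(S).
\end{equation}

If $V$ and $V'$ are $\alpha$-twisted bundles of the same rank $r$, then $F:=V^\vee\otimes V'$ is untwisted and
\begin{equation}\label{eq: ch2}
\ch_2(F)=\frac{c_1(F)^2}{2r^2}-\frac{\Delta(V)+\Delta(V')}{2}.
\end{equation}
Indeed, the formula can be checked after pulling back to the projective bundle of $V$, where the twist disappears.

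We need the following existence theorem. It is \cite[Theorem 3.16]{Y}, written with the $B$-fields of \cite{HS1} and \cite{HS2}.

\begin{theorem}[Yoshioka]\label{thm: Yoshioka}
Let $B\in H^2(X,\Q)$ and let $\alpha_B\in\Br(X)$ be the associated class. Let $v=(r,\xi,s)\in H^*(X,\Z)$ be a primitive vector with $r>0$, with $\xi-rB$ of type $(1,1)$, and with $\xi^2-2rs\geq-2$. Then there is a torsion free $\alpha_B$-twisted sheaf on $X$ with twisted Mukai vector $v$.
\end{theorem}

\begin{corollary}\label{cor: existence}
Let $(r,\xi,s)$ be primitive, with $r\geq 2$ and $\nu:=\xi^2-2rs\geq-2$. Then there is a twisted vector bundle $V$ of rank $r$ on $X$ such that $w(V)=\xi\bmod r$ and $\Delta(V)\leq 2r^2+\nu$.
\end{corollary}
\begin{proof}
We apply Theorem \ref{thm: Yoshioka} with $B=\xi/r$ and let $V$ be the double dual of the resulting sheaf. It is locally free, and its twisted Mukai vector is $(r,\xi,s')$ with $s'\geq s$. By construction, see \cite[Section 1]{HS1}, this vector is the ordinary Mukai vector $(r,c_1,\ch_2+r)$ of a $C^\infty$ vector bundle which has the same projective bundle as $V$. Hence $w(V)=\xi\bmod r$ and $\Delta(V)=2r^2+\xi^2-2rs'$.
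\end{proof}

\section{A fundamental inequality}\label{sec: fundamental}

We start with two lemmas. The first is the inequality of Bogomolov, and its refinement by Mukai, \cite{M}, in the setting of division algebras (compare \cite{AdJ}, \cite{HoS}). The second is a twisted form of a standard estimate for bundles on a blow up. We include the short proofs.

\begin{lemma}\label{lemma: lower bound}
Let $V$ be an $\alpha$-twisted vector bundle of rank $r$ on a surface $S$, and assume that $\alpha$ has order $r$. Then $\Delta(V)\geq 0$. If $S$ is a K3 surface, then $\Delta(V)\geq 2r^2-2$.
\end{lemma}
\begin{proof}
Put $\mathcal{A}:=\End(V)$. Its generic fiber is a central simple algebra of degree $r$ and period $r$, so it is a division algebra.

Fix a polarization and suppose that $\mathcal{A}$ is not slope semistable. Its maximal destabilizing subsheaf $\mathcal{A}_1$ has slope $\mu>0$. Modulo torsion, $\mathcal{A}_1\otimes\mathcal{A}_1$ is semistable of slope $2\mu>\mu$, by \cite[Theorem 3.1.4]{HL}. So the multiplication $\mathcal{A}_1\otimes\mathcal{A}_1\to\mathcal{A}$ vanishes, which is impossible in a division algebra. Thus $\mathcal{A}$ is semistable. Since $c_1(\mathcal{A})=0$, Bogomolov's inequality, \cite[Theorem 3.4.1]{HL}, gives $c_2(\mathcal{A})\geq0$.

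The algebra $H^0(S,\mathcal{A})$ is finite dimensional and has no zero divisors, so it is $\C$. The bundle $\mathcal{A}$ is self-dual. On a K3 surface, Riemann--Roch and Serre duality therefore give
$$2r^2-\Delta(V)=\chi(\mathcal{A})=2-h^1(\mathcal{A})\leq 2.\qedhere$$
\end{proof}

\begin{lemma}\label{lemma: blow up}
Let $\sigma:S'\to S$ be the blow up of a point $p$, with exceptional curve $E$. Let $\alpha\in\Br(S)$, let $V'$ be a $\sigma^*\alpha$-twisted vector bundle of rank $r$, and put $V:=(\sigma_*V')^{\vee\vee}$. Let $k\in\{0,\ldots,r-1\}$ represent $w(V')\cdot E$. Then:
\begin{enumerate}
\item $w(V)\cdot c=w(V')\cdot\sigma^*c$ for every $c\in H^2(S,\Z)$;
\item $\Delta(V')-\Delta(V)\geq k(r-k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $V$ is reflexive, hence locally free, and $\sigma^*V=V'$ outside $E$. So $w(V')-\sigma^*w(V)$ vanishes on $S'\setminus E$. By the Gysin sequence it is a multiple of the class of $E$. This proves (1).

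Over a small neighborhood of $p$ the twist is trivial. There the identification $\sigma^*V=V'$ outside $E$ extends to an isomorphism $\det V'\simeq\sigma^*\det V\otimes\Oh(aE)$ for some integer $a$. Replacing $V'$ by $V'(nE)$ changes $a$ by $rn$, and it changes none of $V$, $w(V')$, $\Delta(V')$. So we can assume that $0\leq a<r$. The degree of $V'$ on $E$ is $-a$. Thus $k\equiv-a\bmod r$, and $a(r-a)=k(r-k)$.

Consider the untwisted bundle $F:=\sigma^*V^\vee\otimes V'$. We have $c_1(F)=raE$ and $K_{S'}\cdot E=E^2=-1$. By Riemann--Roch and \eqref{eq: ch2},
$$\chi(F)=r^2\chi(\Oh_S)+\frac{a(r-a)}{2}-\frac{\Delta(V)+\Delta(V')}{2}.$$
The sheaf $R^1\sigma_*F$ has finite length. The sheaf $\sigma_*F$ is torsion free and coincides with $\End(V)$ outside $p$, so it is a subsheaf of finite colength of $\End(V)$. Hence
$$\chi(F)\leq\chi(\sigma_*F)\leq\chi(\End(V))=r^2\chi(\Oh_S)-\Delta(V).$$
Comparing the two formulas we obtain (2).
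\end{proof}

\begin{proposition}\label{prop: fundamental}
Let $r\geq2$ and $\xi\in H^2(X,\Z)$. Assume that $\xi\cdot f_*t$ is prime to $r$ for some $t\in T(Y)$. Let $s$ be an integer such that $\nu:=\xi^2-2rs\geq-2$, and let $k_i\in\{0,\ldots,r-1\}$ be the residue of $\xi\cdot b_i$ modulo $r$. Then
$$\sum_{i=1}^Nk_i(r-k_i)\leq d(2r^2+\nu)-\epsilon(2r^2-2).$$
\end{proposition}
\begin{proof}
No prime factor of $r$ divides $\xi$, so the vector $(r,\xi,s)$ is primitive. Let $V$ be the bundle given by Corollary \ref{cor: existence} and let $\alpha$ be its Brauer class.

We claim that $g^*\alpha$ has order $r$. It is killed by $r$. Suppose that it is killed by $n$. By \eqref{eq: Kummer}, the class $ng^*\xi$ is congruent modulo $r$ to a divisor class. Intersecting with $t$ we obtain $n\,\xi\cdot f_*t\equiv0\bmod r$. So $r$ divides $n$, as claimed.

By the birational invariance of the Brauer group, $g^*\alpha=\pi^*\beta$ for a class $\beta\in\Br(Y)$ of order $r$. Put $V_N:=g^*V$. For $i=N,\ldots,1$, let $V_{i-1}$ be the double dual of the direct image of $V_i$ on $Y_{i-1}$. Repeated use of Lemma \ref{lemma: blow up} (1) gives
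$$w(V_i)\cdot E_i=w(V_N)\cdot e_i=g^*\xi\cdot e_i=\xi\cdot b_i\quad\mbox{in }\Z/r\Z.$$
Lemma \ref{lemma: blow up} (2) then gives
$$\sum_{i=1}^Nk_i(r-k_i)\leq\Delta(V_N)-\Delta(V_0)=d\,\Delta(V)-\Delta(V_0).$$
We have $\Delta(V)\leq 2r^2+\nu$. The bundle $V_0$ is $\beta$-twisted of rank $r$, so $\Delta(V_0)\geq\epsilon(2r^2-2)$ by Lemma \ref{lemma: lower bound}.
\end{proof}

\section{K3 surfaces covered by arbitrary surfaces}\label{sec: arbitrary}

\subsection{The main results}

\begin{theorem}\label{thm: main}
Let $f:Y\dra X$ be a dominant rational map of degree $d$ from a surface to a K3 surface, with exceptional classes $b_1,\ldots,b_N$. Then, for every homomorphism $\theta:NS(X)\to\R$,
$$\sum_{i=1}^N\psi(\theta(b_i))\leq 2(d-\epsilon).$$
\end{theorem}
\begin{proof}
Fix $t_0\in T(X)$ with $t_0^2\neq0$, and fix a basis $D_1,\ldots,D_\rho$ of $NS(X)$. Let $r$ be a prime which does not divide $d\,t_0^2$. By Section \ref{subsec: lattices} there is a class $\xi_r\in H^2(X,\Z)$ such that $\xi_r\cdot D_j=\lfloor r\theta(D_j)\rfloor$ for all $j$. Adding $t_0$ to $\xi_r$ does not change these numbers, so we can assume that $r$ does not divide $\xi_r\cdot t_0$. Then $\xi_r\cdot f_*(f^*t_0)=d\,\xi_r\cdot t_0$ is prime to $r$.

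Choose $s$ such that $-2\leq\xi_r^2-2rs<2r-2$. We apply Proposition \ref{prop: fundamental} and divide by $r^2$:
$$\sum_{i=1}^N\psi\left(\frac{\xi_r\cdot b_i}{r}\right)\leq d\left(2+\frac2r\right)-\epsilon\left(2-\frac{2}{r^2}\right).$$
As $r$ tends to infinity, $(\xi_r\cdot b_i)/r$ tends to $\theta(b_i)$. The statement follows from the continuity of $\psi$.
\end{proof}

\begin{theorem}\label{thm: blow ups}
A dominant rational map of degree $d>1$ from a surface $Y$ to a K3 surface is resolved by fewer than $12d$ blow ups. If $Y$ is a K3 surface, it is resolved by fewer than $12(d-1)$ blow ups.
\end{theorem}
\begin{proof}
Let $H$ be very ample on $X$. The integers $\mu_i:=H\cdot b_i$ are positive. By Theorem \ref{thm: main}, the continuous function $\Psi(t):=\sum_i\psi(\mu_it)$ is bounded above by $2(d-\epsilon)$, and $\Psi(0)=0<2(d-\epsilon)$. Since $\int_0^1\psi(\mu_it)\,dt=1/6$, we obtain
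$$\frac N6=\int_0^1\Psi(t)\,dt<2(d-\epsilon).\qedhere$$
\end{proof}

\subsection{Examples}\label{subsec: examples}
The following covers show that Theorem \ref{thm: main} is sharp. In each of them the base points are distinct and there is a homomorphism $\theta$ with $\theta(b_i)=1/2$ for all $i$. The left hand side of the inequality is then $N/4$, and in each case $N=8(d-\epsilon)$.

\medskip
$(i)$ Let $f$ be the quotient of a K3 surface by a symplectic involution, or the quotient of an Abelian surface by $-1$. Then $d=2$, and the $b_i$ are the classes of 8, respectively 16, disjoint smooth rational curves.

$(ii)$ Let $\varphi:A'\to A$ be an isogeny of Abelian surfaces of odd degree $d$, and let $f:Km(A')\dra Km(A)$ be the induced map. The base points of $f$ are the $8(d-1)$ images of the points of $\varphi^{-1}(A[2])\setminus A'[2]$. Each $b_i$ is the class of one of the 16 exceptional curves of $Km(A)$.

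$(iii)$ Let $X$ have an elliptic fibration with a section and 24 nodal fibers, and let $f$ be the multiplication by 2 along the fibers. Then $d=4$, the base points are the 24 nodes, and each $b_i$ is the class of a fiber.

\subsection{A refinement at the prime 2}
Under a lattice theoretic hypothesis we can take $\nu=-2$ in Proposition \ref{prop: fundamental}, with $r$ a power of 2. This gives a strictly smaller bound than Theorem \ref{thm: main}, and the gap is the source of our obstructions.

\begin{definition}
The cover $f$ is \emph{admissible} if there are $x\in f_*T(Y)$ and $y\in T(X)$ such that $x^2\equiv0\bmod4$ and $x\cdot y$ is odd.
\end{definition}

\begin{lemma}\label{lemma: admissible}
The cover $f$ is admissible in each of the following cases:
\begin{itemize}
\item[(a)] $d$ is odd and $T(X)$ contains $U$;
\item[(b)] $d$ is odd and $\rho(X)\leq9$;
\item[(c)] $Y$ is a K3 surface, $d\equiv2\bmod4$ and $\rho(X)\leq7$.
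\end{itemize}
\end{lemma}
\begin{proof}
Put $\rho:=\rho(X)$. Since $dT(X)\subset f_*T(Y)$, for odd $d$ it is enough to find $x$ in $T(X)$ and to multiply it by $d$. In case (a) we take for $x,y$ the standard basis of $U$.

In case (b), a complement of the radical in $T(X)/2T(X)$ has dimension at least $22-2\rho\geq4$. By the Chevalley--Warning theorem, the quadratic form $x^2/2\bmod 2$ has a non trivial zero on this complement. Any lift $x\in T(X)$ of such a zero has the required properties.

In case (c), the maps $f_*$ and $f^*$ are given by square matrices of size $22-\rho$, whose product is $d$ times the identity. Over $\Z_2$ the elementary divisors of $f_*$ are therefore 1 or 2, and those of $f^*=d\,f_*^{-1}$ are the complementary ones. So the ranks of $f_*$ and $f^*$ modulo 2 add up to $22-\rho$.

Suppose that $f_*t\cdot y=t\cdot f^*y$ is even for all $t\in T(Y)$ and $y\in T(X)$. Then, modulo 2, the images of $f_*$ and $f^*$ are contained in the radicals of $T(X)/2T(X)$ and $T(Y)/2T(Y)$. This gives $22-\rho\leq2\rho$, which contradicts $\rho\leq 7$. So $x\cdot y$ is odd for some $x=f_*t$ and some $y$. Finally, $x^2=d\,t^2$ is divisible by 4.
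\end{proof}

\begin{theorem}\label{thm: refinement}
Let $f$ be admissible, let $r\geq 2$ be a power of 2, and let $\eta:NS(X)\to\Z/r\Z$ be a homomorphism. Let $k_i\in\{0,\ldots,r-1\}$ represent $\eta(b_i)$. Then
$$\sum_{i=1}^Nk_i(r-k_i)\leq2(d-\epsilon)(r^2-1).$$
In particular, a line bundle on $X$ has odd degree on at most $6(d-\epsilon)$ of the classes $b_i$.
\end{theorem}
\begin{proof}
Lift $\eta$ to a homomorphism $NS(X)\to\Z$, and choose $\xi_0\in H^2(X,\Z)$ which induces this lift. We are free to add elements of $T(X)$ to $\xi_0$. Let $x,y$ be as in the definition of admissibility. After adding $y$ if necessary, $\xi_0\cdot x$ is odd.

For $c\in\Z$ put $P(c):=(\xi_0+cx)^2/2$. Then
$$P(c)-P(c')=(c-c')\left(\xi_0\cdot x+(c+c')\frac{x^2}{2}\right),$$
and the second factor is odd. Hence $P$ induces a bijection of $\Z/r\Z$. Choose $c$ with $P(c)\equiv-1\bmod r$, and put $\xi:=\xi_0+cx$.

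Now $\xi^2-2rs=-2$ for some integer $s$. Moreover $\xi\cdot x$ is odd and $x\in f_*T(Y)$. So Proposition \ref{prop: fundamental} applies with $\nu=-2$ and gives the inequality. The last statement is the case $r=2$.
\end{proof}

\section{K3 surfaces covered by K3 or Abelian surfaces}\label{sec: K3 or Abelian}

In this section $Y$ is a K3 or an Abelian surface and $d>1$. The pull back to $Z$ of the 2-form of $X$ is a non zero multiple of the pull back of the 2-form of $Y$. So the divisor of the Jacobian of $g$ is $\sum_ie_i$. If a component of this divisor has coefficient $a$ and is not contracted by $g$, then $g$ has ramification index $a+1$ along it. The images of these components are the \emph{branch curves} of $f$. They are rational curves.

\begin{definition}
The cover $f$ is \emph{simply ramified} if all these ramification indices are equal to 2. A curve is \emph{immersed} if all its local branches are smooth.
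\end{definition}

Nodal curves are immersed. We impose no condition on the way in which different branches, or different branch curves, meet each other.

\subsection{Simply ramified covers}
The next proposition rests on a Chern class computation of the kind used in \cite{D}.

\begin{proposition}\label{prop: Chern}
Let $f$ be simply ramified. Then $\pi$ is the blow up of $N$ distinct points of $Y$. Let $\kappa_i$ be the number of zeros of the differential of $g|_{E_i}$, counted with multiplicity, and put $\kappa:=\sum_i\kappa_i$. Then
$$3N+\kappa=24(d-\epsilon).$$
If the branch curves are immersed, then $\kappa=0$, $N=8(d-\epsilon)$, and each $b_i$ is the class of a branch curve.
\end{proposition}
\begin{proof}
Suppose that there are infinitely near base points, and let the $i$-th base point be the last of them. No later blow up has its center over $E_i$, so $e_i$ is irreducible. It is not contracted by $g$, because $b_i\neq0$. Its coefficient in $\sum_je_j$ is at least 2, so its ramification index is at least 3. This is a contradiction. Hence the $E_i=e_i$ are disjoint $(-1)$-curves on $Z$, and none of them is contracted.

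The divisor of the Jacobian of $g$ is now smooth and reduced. So $dg$ has rank exactly one at each of its points, and there is an exact sequence
$$0\to T_Z\to g^*T_X\to\bigoplus_iQ_i\to0,$$
where $Q_i$ is a line bundle on $E_i$. The image of $dg$ in $g^*T_X|_{E_i}$ is the saturation of the image of $T_{E_i}$, which has degree $2+\kappa_i$. Thus $\deg Q_i=-2-\kappa_i$. On $Z$ we have
$$\ch_2(g^*T_X)=-24d,\qquad\ch_2(T_Z)=-24\epsilon-\frac{3N}{2},$$
$$\ch_2(Q_i)=\deg Q_i-\frac{E_i^2}{2}=-\frac32-\kappa_i.$$
The formula follows from the additivity of $\ch_2$.

Assume that the branch curves are immersed, and let $z\in E_i$. Choose local coordinates $(u,v)$ at $z$ such that $E_i=\{v=0\}$. Choose local coordinates $(x,y)$ at $g(z)$ such that the germ of $E_i$ is mapped into the smooth branch $\{y=0\}$. The ramification index is 2, so $y\circ g=v^2h$ with $h$ holomorphic. Writing $x$ also for $x\circ g$, the Jacobian of $g$ is
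$$v\,\bigl(2hx_u+v(x_uh_v-x_vh_u)\bigr).$$
It must be $v$ times a unit, so $x_u(z)\neq0$. Hence $\kappa_i=0$. It also follows that the map from $E_i$ to the normalization of $g(E_i)$ is an unramified map of smooth rational curves. It is therefore an isomorphism, and $b_i$ is the class of $g(E_i)$.
\end{proof}

\subsection{The obstructions}

\begin{theorem}\label{thm: simple covers}
Let $Y$ be a K3 or an Abelian surface, and let $f:Y\dra X$ be a simply ramified cover of degree $d>1$ with immersed branch curves. Assume that one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)} of Lemma \ref{lemma: admissible} holds. Then:
\begin{enumerate}
\item every line bundle on $X$ has even degree on at least a quarter of the classes $b_1,\ldots,b_N$, and in particular on some branch curve;
\item there are integers $m_i$ such that $\sum_im_ib_i=0$ and $\sum_im_i$ is odd.
\end{enumerate}
\end{theorem}
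\begin{proof}
By Proposition \ref{prop: Chern}, $N=8(d-\epsilon)>0$. So (1) follows from the last statement of Theorem \ref{thm: refinement}.

Suppose that (2) is false. Then $b_i\mapsto1/2$ defines a homomorphism from the subgroup generated by the $b_i$ to $\Z[1/2]/\Z$. The latter group is divisible, so the homomorphism extends to $NS(X)$. Since $NS(X)$ is finitely generated, the extension takes values in $\frac1r\Z/\Z\simeq\Z/r\Z$, for some power $r\geq 2$ of 2. We apply Theorem \ref{thm: refinement} to it. Here $k_i=r/2$ for all $i$, and we obtain
$$2(d-\epsilon)r^2=\frac{Nr^2}{4}\leq2(d-\epsilon)(r^2-1),$$
which is absurd.
\end{proof}

A K3 surface which is rationally covered in degree 2 by a K3 surface has Picard number at least 9, by \cite{N2}. Here is a counterpart for covers of any odd degree and any monodromy.

\begin{corollary}\label{cor: rank 10}
Let $X$ have a simply ramified rational cover by a K3 surface, of odd degree $d>1$ and with immersed branch curves. Assume that one of the following holds:
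\begin{itemize}
\item some line bundle has odd degree on every branch curve;
\item the distinct classes of the branch curves are linearly independent.
\end{itemize}
Then $\rho(X)\geq10$ and $T(X)$ does not contain $U$. This applies for example if the branch curves are lines in a projective model of $X$.
\end{corollary}
\begin{proof}
The first assumption is incompatible with Theorem \ref{thm: simple covers} (1). Under the second one, every relation $\sum m_ib_i=0$ has $\sum m_i=0$, which is incompatible with Theorem \ref{thm: simple covers} (2). So the conditions (a) and (b) of Lemma \ref{lemma: admissible} both fail.
\end{proof}

\begin{rem}
The covers of Section \ref{subsec: examples} are simply ramified with immersed branch curves, and they admit no relation as in Theorem \ref{thm: simple covers} (2). Example $(ii)$ shows that a hypothesis on $X$ is needed in odd degree. Example $(i)$ shows that condition (c) can not be extended to $\rho(X)=9$. Example $(iii)$ shows that the theorem fails in degree 4, already for $\rho(X)=2$.
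\end{rem}

\subsection{K3 surfaces of Picard number one}

\begin{corollary}\label{cor: rank one}
Let $NS(X)=\Z H$ with $H$ ample, let $Y$ be a K3 surface, and let $f:Y\dra X$ have degree $d>1$ not divisible by 4. Write $b_i=n_iH$.
\begin{enumerate}
\item For every $a\geq0$, at most $8(d-1)(1-4^{-a-1})$ of the integers $n_i$ have 2-adic valuation $a$.
\item If $f$ is simply ramified and all the $n_i$ have valuation $a$, then $\kappa\geq6(d-1)/4^a$. In particular some branch curve is not immersed.
\item If $(X,H)$ is very general and $f$ is simply ramified, then some branch curve does not belong to $|H|$.
\end{enumerate}
\end{corollary}
\begin{proof}
The cover is admissible by Lemma \ref{lemma: admissible}. We apply Theorem \ref{thm: refinement} with $r=2^{a+1}$ and $\eta(H)=1$. Each $n_i$ of valuation $a$ contributes $r^2/4$ to the left hand side, and this gives (1).

Under the assumptions of (2), statement (1) and Proposition \ref{prop: Chern} give
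$$\kappa=24(d-1)-3N\geq24(d-1)\,4^{-a-1}.$$

For (3), recall that all the rational curves in $|H|$ on a general primitively polarized K3 surface are nodal, by a theorem of Chen, \cite{C1}. If all the branch curves belonged to $|H|$, they would be immersed, and all the $n_i$ would be equal to 1 by Proposition \ref{prop: Chern}. This contradicts (2).
\end{proof}

\begin{rem}
Suppose that a self-map of a K3 surface acts on the transcendental lattice as an even integer. Then it kills all the Brauer classes of order 2, and the hypothesis of Proposition \ref{prop: fundamental} fails for every even $r$. This is why Corollary \ref{cor: rank one} does not reach the degrees divisible by 4. Theorems \ref{thm: main} and \ref{thm: blow ups} hold for these maps as well.
\end{rem}

\end{document}
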